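\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{On cocycle superrigidity for Bernoulli shifts of $L^2$-rigid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\car}{\curvearrowright}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\Ufin}{{\mathcal U}_{\mathrm{fin}}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of J. Peterson and
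T. Sinclair that the Bernoulli shifts of a group with $L^2$-rigid von Neumann
algebra are $\Ufin$-cocycle superrigid. The map which untwists a cocycle is
obtained as an explicit limit, by resampling coordinates. The proof uses
neither malleability nor Popa's untwisting theorems, and it treats atomic and
diffuse base spaces alike.
\end{abstract}

\maketitle

\section*{Introduction}

An orbit equivalence between two free measure-preserving actions gives rise to
a cocycle, and many rigidity results in ergodic theory are proved by showing
that this cocycle comes from a homomorphism. Following Popa \cite{popa1}, let
$\Ufin$ be the class of Polish groups which embed as closed subgroups in the
unitary group of a $\mathrm{II}_1$ factor. It includes all countable groups and
all compact metrizable groups. An action is \textbf{$\Ufin$-cocycle superrigid}
if each of its cocycles with target in $\Ufin$ is cohomologous to a
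homomorphism. Popa \cite{popa1,popa2} discovered that the Bernoulli shifts of
$\G$ have this property when, for instance, $\G$ is an infinite property (T)
group, or the product of an infinite group and a nonamenable group.

Peterson and Sinclair showed that the same conclusion follows from Peterson's
$L^2$-rigidity (Definition \ref{defn:l2}). This hypothesis covers both of these
cases, and also the nonamenable groups for which $L\G$ has property Gamma. The
purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[Theorems 0.3 and 5.1 in \cite{ps}]\label{thm:main}
Suppose that $\G$ is a countable group whose von Neumann algebra is
$L^2$-rigid. Let $(X_0,\mu_0)$ be a standard probability space, assumed diffuse
if $\G$ is finite. Then $\G\car(X_0,\mu_0)^\G$ is $\Ufin$-cocycle superrigid.
\end{thm}

The proof in \cite{ps} realizes the shift as a Gaussian action and applies
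$L^2$-rigidity to a derivation built from difference quotients. The resulting
uniform convergence is transferred to the semigroup associated with Ioana's
deformation \cite{ioana}, and from there to the deformation itself. At that
point Popa's theory is invoked (see \cite{popa1}, or the accounts in
\cite{furman,vaes}). One finds a partial isometry which intertwines the cocycle
with a small deformation of it, propagates it along the deformation by
s-malleability, and untwists the cocycle in the ambient unitary group by a weak
mixing argument. Further arguments descend to the given target group, and from
diffuse to atomic base spaces. Later variants of Popa's theorem follow his
scheme as well; see the discussion in the introduction of \cite{novacvaes}.

From \cite{ps} we keep the first idea, which is to apply $L^2$-rigidity to
Popa's twisted copy of $L\G$ in a crossed product, using a tensor product
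derivation. We take plain differences in place of difference quotients. The
conclusion then says that the functions $c(g,\cdot)$ are uniformly close to
functions of bounded energy, where the energy of a function is the sum of the
influences of the coordinates on it (Definition \ref{defn:energy}). Everything
else is replaced by the following result.

\begin{thm}\label{thm:criterion}
Let $\G$ be a countably infinite group, and let $c$ be a cocycle for a
Bernoulli shift of $\G$ with values in a group $\GG\in\Ufin$. If $c$ has almost
bounded energy, then $c$ is cohomologous to a homomorphism.
\end{thm}

To describe the proof, write $r_F(x,y)$ for the configuration which equals $y$
on a finite set $F\subset\G$ and $x$ elsewhere. We show that the limit
\[
h(x,y)=\lim_{F\uparrow\G}\ \lim_{g\to\infty}\ c(g,x)^{-1}c(g,r_F(x,y))
\]
exists, and that $h(\cdot,y)$ untwists $c$ for almost every $y$. The only tools
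are the Efron--Stein inequality, which we prove, the mixing of Bernoulli
shifts, and the vector of least norm in a closed convex set. Being a limit of
$\GG$-valued maps, $h$ is $\GG$-valued, so there are no partial isometries to
handle and no descent to perform.

Limits of $c(g,x)^{-1}c(g,x')$, for $x$ and $x'$ differing in finitely many
coordinates, are a known device for \emph{continuous} cocycles. They were used
by Schmidt \cite{schmidt} for $\mathbb Z^d$, and by Chung and Jiang
\cite{chungjiang} and Cohen \cite{cohen} for one-ended groups. What we add is
that an energy bound makes this method work for measurable cocycles. The use of
a vector of least norm to compare a cocycle with a small perturbation of it is
as in \cite{popa1}. We also mention that Drimbe \cite{drimbe} has recently
combined independent copies of coordinates with bounds on tensor length, in a
spectral gap argument for $W^*$-superrigidity.

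\section{Preliminaries}

Throughout, $\G$ is a countable group acting on $(X,\mu)=(X_0,\mu_0)^\G$ by
$(gx)_s=x_{g^{-1}s}$. We write $g\to\infty$ when $g$ leaves every finite subset
of $\G$, and $F\uparrow S$ for limits along the directed set of finite subsets
of $S$. Identities between measurable maps are meant almost everywhere.

\subsection{Cocycles}

Fix $\GG\in\Ufin$, and realize it as a closed subgroup of $\UU(M)$ for a
tracial von Neumann algebra $(M,\tau)$. Replacing $M$ by $\GG''$, we may assume
that $L^2M$ is separable. For a probability space $Y$ we denote the norm of
$L^2(Y;L^2M)$ by $\|\cdot\|$. Since $\GG$ is closed in $L^2M$, the $\GG$-valued
maps form a closed subset of $L^2(Y;L^2M)$. They also form a group on which the
distance $\|f-f'\|$ is bi-invariant, so products and inverses pass to limits.

A \textbf{cocycle} is a family of measurable maps $c_g=c(g,\cdot):X\to\GG$,
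$g\in\G$, with
\[
c_{gk}(x)=c_g(kx)c_k(x).
\]
It is \textbf{cohomologous to a homomorphism}, or \textbf{untwists}, if there
is a measurable $\phi:X\to\GG$ such that $\phi(gx)^{-1}c_g(x)\phi(x)$ is a
constant $\rho(g)$ for every $g$. The cocycle identity then makes $\rho$ a
homomorphism.

\subsection{Closable derivations}

Let $(N,\tau)$ be a tracial von Neumann algebra, $\HH$ a Hilbert $N$-$N$
bimodule, and $D\subset N$ a $\|\cdot\|_2$-dense $*$-subalgebra. A
\textbf{derivation} is a linear map $\delta:D\to\HH$ with
$\delta(ab)=a\cdot\delta(b)+\delta(a)\cdot b$. It is \textbf{real} if some
antiunitary involution $\JJ$ of $\HH$ satisfies
$\JJ(a\cdot\xi\cdot b)=b^*\cdot\JJ\xi\cdot a^*$ and $\JJ\delta(a)=\delta(a^*)$.
If $\delta$ is closable as an operator from $L^2N$ to $\HH$, we put
\[
\zeta_\alpha=\bigl(\alpha/(\alpha+\delta^*\overline\delta)\bigr)^{1/2},
\qquad \alpha>0.
\]
We use $L^2$-rigidity in the sense of Section 1.3 of \cite{ps}, which is a
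slight variant of the original definition in \cite{peterson}.

\begin{defn}\label{defn:l2}
A tracial von Neumann algebra $Q$ is \textbf{$L^2$-rigid} if the following
holds. Whenever $Q\subset N$ is a trace-preserving inclusion and $\delta$ is a
closable real derivation on $N$ whose target embeds, as a $Q$-$Q$ bimodule, in
a multiple of the coarse bimodule $L^2Q\otimes L^2Q$, we have
$\|\zeta_\alpha(a)-a\|_2\to0$ as $\alpha\to\infty$, uniformly for $a$ in the
unit ball of $Q$.
\end{defn}

\section{Resampling}

For $S\subset\G$ and $x,y\in X$, let $r_S(x,y)\in X$ agree with $y$ on $S$ and
with $x$ off $S$. The map $r_S$ sends $\mu\times\mu$ to $\mu$, and
$g\,r_S(x,y)=r_{gS}(gx,gy)$. If $\KK$ is a separable Hilbert space and
$f\in L^2(X;\KK)$, we define $\nabla_Sf\in L^2(X\times X;\KK)$ by
\[
\nabla_Sf(x,y)=f(r_S(x,y))-f(x).
\]
When $S=\{s\}$ we write $r_s$ and $\nabla_s$. The following facts are standard;
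the last is the Efron--Stein inequality \cite{efronstein}.

\begin{lem}\label{lem:resample}
Let $f\in L^2(X;\KK)$ and $S\subset T\subset\G$. Then:
\begin{enumerate}
\item[(a)] $f\circ r_F\to f\circ r_S$ as $F\uparrow S$;
\item[(b)] $\|f\circ r_T-f\circ r_S\|=\|\nabla_{T\setminus S}f\|$;
\item[(c)] $\|\nabla_Sf\|\le\|\nabla_Tf\|$;
\item[(d)] $\|\nabla_Sf\|^2\le\sum_{s\in S}\|\nabla_sf\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear if $f$ depends on finitely many coordinates, and follows in
general by density. Part (b) holds because
$r_T(x,y)=r_{T\setminus S}(r_S(x,y),y)$, and $r_S(x,y)$ is independent of
$y|_{T\setminus S}$.

Let $E_S$ be the orthogonal projection on $L^2(X;\KK)$ which integrates out the
coordinates in $S$. Expanding the square gives
$\|\nabla_Sf\|^2=2\langle(1-E_S)f,f\rangle$, so (c) follows from $E_T\le E_S$.
The projections $E_{\{s\}}$ commute, so for finite $S$ we have
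$1-E_S=1-\prod_{s\in S}E_{\{s\}}\le\sum_{s\in S}(1-E_{\{s\}})$. This is (d) for
finite $S$, and (a) gives the general case.
\end{proof}

\begin{defn}\label{defn:energy}
The \textbf{energy} of $f\in L^2(X;L^2M)$ is
$\EE(f)=\sum_{s\in\G}\|\nabla_sf\|^2\in[0,\infty]$. A cocycle $c$ has
\textbf{almost bounded energy} if for every $\e>0$ there is $C<\infty$ such
that each $c_g$, $g\in\G$, lies within distance $\e$ of a function of energy at
most $C$.
\end{defn}

Such a cocycle changes little when a sparse random set of coordinates is
resampled.

\begin{lem}\label{lem:sparse}
Suppose that $c$ has almost bounded energy, and let $\e>0$. There is
$p\in(0,1)$ such that
\[
\int\|\nabla_Sc_g\|^2\,d\nu(S)\le\e^2\qquad\text{for all }g\in\G,
\]
whenever $\nu$ is a probability measure on $2^\G$ with $\nu\{S:s\in S\}\le p$
for all $s\in\G$.
\end{lem}

\begin{proof}
Take $C$ so that for each $g$ there is $f$ with $\|c_g-f\|\le\e/4$ and
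$\EE(f)\le C$. Then $\|\nabla_Sc_g\|\le\e/2+\|\nabla_Sf\|$, and
$\int\|\nabla_Sf\|^2\,d\nu(S)\le pC$ by Lemma \ref{lem:resample}(d). So any $p$
with $pC\le\e^2/4$ will do.
\end{proof}

\section{Derivations}\label{sec:derivations}

In this section we express the energy through a derivation and apply
$L^2$-rigidity. The construction is a discrete version of the one in Sections
4.2 and 4.3 of \cite{ps}.

Let $c$ be a cocycle, and let $N=L^\infty(X;M)\rtimes\G$, with canonical
unitaries $u_g$ satisfying $(u_g^*fu_g)(x)=f(gx)$. The unitaries $w_g=u_gc_g$
satisfy $w_gw_k=w_{gk}$ and have trace zero for $g\ne e$. They therefore
generate a trace-preserving copy $Q\subset N$ of $L\G$.

Let $\G$ act diagonally on $Z=\G\times X\times X$, where the first factor
carries the counting measure. The algebra $\tilde N=L^\infty(Z;M)\rtimes\G$ has
a canonical semifinite trace $\Tr$, and we regard $N$ as a subalgebra of it by
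means of the equivariant map $(s,x,y)\mapsto x$. The involution
\[
(s,x,y)\mapsto(s,r_s(x,y),r_s(y,x))
\]
of $Z$, which exchanges $x_s$ and $y_s$, preserves the measure and commutes
with $\G$. It induces a trace-preserving involutive automorphism $\theta$ of
$\tilde N$ which fixes each $u_g$. For $f\in L^\infty(X;M)$ we have
$(\theta(f)-f)(s,x,y)=\nabla_sf(x,y)$.

Let $D\subset N$ be the dense $*$-subalgebra of finite sums $\sum_gu_gf_g$ in
which each $f_g\in L^\infty(X;M)$ depends on finitely many coordinates. Define
an $N$-$N$ bimodule $\HH$ and a map $\delta:D\to\HH$ by
\[
\HH=L^2(\tilde N,\Tr),\qquad a\cdot\xi\cdot b=a\xi\theta(b),\qquad
\delta(a)=\theta(a)-a.
\]
This map does take values in $\HH$, because
\begin{equation}\label{eq:energy}
\Bigl\|\delta\Bigl(\sum_gu_gf_g\Bigr)\Bigr\|^2=\sum_g\EE(f_g)<\infty.
\end{equation}

\begin{lem}\label{lem:derivation}
The map $\delta$ is a closable real derivation, and as a $Q$-$Q$ bimodule $\HH$
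is a multiple of the coarse bimodule.
\end{lem}

\begin{proof}
The Leibniz rule is the identity
$\theta(ab)-ab=a(\theta(b)-b)+(\theta(a)-a)\theta(b)$, and the involution
$\JJ\xi=-\theta(\xi^*)$ shows that $\delta$ is real. Let $q_s\in\tilde N$ be
the indicator function of $\{s\}\times X\times X$, so that $\sum_sq_s=1$. For
$a=\sum_gu_gf_g\in D$ we have
$\|\delta(a)q_s\|^2=\sum_g\|\nabla_sf_g\|^2\le4\|a\|_2^2$. Thus if
$\|a_n\|_2\to0$ and $\delta(a_n)\to\xi$, then $\xi q_s=0$ for all $s$, and so
$\xi=0$. Hence $\delta$ is closable.

Both $w_g$ and $\theta(w_g)$ conjugate $q_s$ to $q_{gs}$. With
$\HH_0=q_e\HH q_e$ we therefore have
$w_g\cdot\HH_0\cdot w_k=q_g\HH q_{k^{-1}}$, and $\HH$ is the orthogonal sum of
these subspaces over $g,k\in\G$. So
$w_g\otimes\xi\otimes w_k\mapsto w_g\cdot\xi\cdot w_k$ defines an isomorphism
of $Q$-$Q$ bimodules from $L^2Q\otimes\HH_0\otimes L^2Q$ onto $\HH$.
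\end{proof}

\begin{prop}\label{prop:energy}
If $L\G$ is $L^2$-rigid, then every cocycle $c:\G\times X\to\GG$ has almost
bounded energy.
\end{prop}

\begin{proof}
Let $\e>0$. By Lemma \ref{lem:derivation} and $L^2$-rigidity, there is $\alpha$
such that $\|\zeta_\alpha(w_g)-w_g\|_2<\e$ for all $g$. Fix $g$. Since
$t\alpha/(\alpha+t)\le\alpha$ for $t\ge0$, the vector $\zeta_\alpha(w_g)$ is in
the domain of $\overline\delta$, and
$\|\overline\delta\zeta_\alpha(w_g)\|^2\le\alpha$. By the definition of the
closure, there is then $a=\sum_ku_kf_k\in D$ with $\|a-w_g\|_2<\e$ and
$\|\delta(a)\|^2<\alpha+1$. Its coefficient $f_g$ satisfies $\|f_g-c_g\|<\e$
and, by \eqref{eq:energy}, $\EE(f_g)<\alpha+1$.
\end{proof}

\section{$L^2$-rigidity and $\Ufin$-cocycle superrigidity}

We now untwist a cocycle of almost bounded energy. Crossed products and
derivations play no part in this argument.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
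For $g\in\G$ and $S\subset\G$, define $h_g^S:X\times X\to\GG$ by
\[
h_g^S(x,y)=c_g(x)^{-1}c_g(r_S(x,y)).
\]
The cocycle identity gives
\begin{equation}\label{eq:equivariance}
h_{gk}^S(x,y)=c_k(x)^{-1}\,h_g^{kS}(kx,ky)\,c_k(r_S(x,y)).
\end{equation}
Multiplying $h_g^S-h_k^S$ on the left by $c_k(x)$ and on the right by
$c_g(r_S(x,y))^{-1}$ shows that $\|h_g^S-h_k^S\|=\|\nabla_S(c_kc_g^{-1})\|$.
Hence, by Lemma \ref{lem:resample}(c),
\begin{equation}\label{eq:monotone}
\|h_g^F-h_k^F\|\le\|h_g^S-h_k^S\|\qquad\text{whenever }F\subset S.
\end{equation}

\medskip\noindent
\textbf{Step 1.} \emph{For each finite $F\subset\G$, the limit
$h^F=\lim_{g\to\infty}h_g^F$ exists.}

Let $\e>0$, take $p$ from Lemma \ref{lem:sparse}, and let $\nu$ be the law of
the random set which contains each element of $\G$ independently with
probability $p$. The diagonal action of $\G$ on
$(\Omega,\PP)=(2^\G\times X\times X,\nu\times\mu\times\mu)$ is a Bernoulli
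shift, so it is mixing. Define $h_g\in L^2(\Omega;L^2M)$ by
$h_g(S,x,y)=h_g^S(x,y)$. Since $\|h_g^S-1\|=\|\nabla_Sc_g\|$, we have
$\|h_g-1\|\le\e$ for all $g$.

Let $v$ be the unique vector of least norm in the closed convex hull of the
$h_g$, so that $\|1-v\|\le\e$. By \eqref{eq:equivariance}, the unitary
operators
\[
(U_k\xi)(S,x,y)=c_k(x)^{-1}\,\xi(kS,kx,ky)\,c_k(r_S(x,y))
\]
permute the $h_g$, and therefore fix $v$. As $h_g=U_g1$, it follows that
$h_g-v=U_g(1-v)$, and so
\[
\|h_g(\omega)-v(\omega)\|_2=\|1-v(g\omega)\|_2\qquad(\omega\in\Omega).
\]
Consider the event $B=\{(S,x,y):F\subset S\}$, which has probability
$p^{|F|}>0$. By mixing,
\[
\lim_{g\to\infty}\|1_B(h_g-v)\|^2
=\lim_{g\to\infty}\int_B\|1-v(g\omega)\|_2^2\,d\PP(\omega)
=\PP(B)\,\|1-v\|^2\le\PP(B)\,\e^2 .
\]
On the other hand, \eqref{eq:monotone} gives
\[
\PP(B)^{1/2}\|h_g^F-h_k^F\|\le\|1_B(h_g-h_k)\|
\le\|1_B(h_g-v)\|+\|1_B(h_k-v)\|.
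\]
The factor $\PP(B)^{1/2}$ cancels, leaving
$\limsup_{g,k\to\infty}\|h_g^F-h_k^F\|\le2\e$. Since $\e$ was arbitrary, the
limit exists.

\medskip\noindent
\textbf{Step 2.} \emph{The limit $h=\lim_{F\uparrow\G}h^F$ exists.}

If the net $(h^F)$ is not Cauchy, there are $\e>0$ and finite sets
$F_0\subset F_1\subset\cdots$ with $\|h^{F_i}-h^{F_{i-1}}\|>\e$ for all
$i\ge1$. Take $p$ from Lemma \ref{lem:sparse} and an integer $n\ge1/p$. The
sets $F_i\setminus F_{i-1}$, $1\le i\le n$, are disjoint, so the lemma applies
to the uniform measure on these $n$ sets. Using Lemma \ref{lem:resample}(b), we
get
\[
\frac1n\sum_{i=1}^n\|h_g^{F_i}-h_g^{F_{i-1}}\|^2
=\frac1n\sum_{i=1}^n\|\nabla_{F_i\setminus F_{i-1}}c_g\|^2\le\e^2
\]
for every $g$. Letting $g\to\infty$ gives a contradiction.

\medskip\noindent
\textbf{Step 3.} \emph{The cocycle untwists.}

The map $h$ is $\GG$-valued, and in $L^2(X^3;L^2M)$ we have
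\[
h(x,z)^{-1}h(x,y)
=\lim_{F\uparrow\G}\ \lim_{g\to\infty}\ c_g(r_F(x,z))^{-1}c_g(r_F(x,y)).
\]
The expression under the limits does not depend on $x_s$ once $s\in F$. So the
left side, viewed as a function of $x$ with values in $\KK=L^2(X^2;L^2M)$, is
annihilated by every $\nabla_s$. By Lemma \ref{lem:resample}(d) with $S=\G$, it
does not depend on $x$. Fixing a typical $z$ by Fubini's theorem and putting
$\phi(x)=h(x,z)$, we obtain $h(x,y)=\phi(x)\psi(y)$ for a measurable map
$\psi:X\to\GG$.

Now take $S=F$ in \eqref{eq:equivariance}, let $g\to\infty$, and then let
$F\uparrow\G$. By Lemma \ref{lem:resample}(a), the result is
$h(x,y)=c_k(x)^{-1}h(kx,ky)c_k(y)$, that is,
\[
\phi(kx)^{-1}c_k(x)\phi(x)=\psi(ky)c_k(y)\psi(y)^{-1}.
\]
One side depends only on $x$ and the other only on $y$, so both are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\G$ is infinite, combine Proposition \ref{prop:energy} with Theorem
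\ref{thm:criterion}. If $\G$ is finite and the base is diffuse, the action is
essentially free and so has a measurable fundamental domain $Y$. Setting
$\phi(gy)=c_g(y)$ for $g\in\G$ and $y\in Y$ gives
$\phi(kx)^{-1}c_k(x)\phi(x)=1$.
\end{proof}

We close with two observations on the scope of Theorem \ref{thm:criterion}.

\begin{rem}
Its hypothesis is also necessary. Suppose that
$c_g(x)=\phi(gx)\rho(g)\phi(x)^{-1}$, and let $\phi_0$ be the conditional
expectation of $\phi$ given a finite set $K$ of coordinates, chosen so that
$\|\phi-\phi_0\|\le\e/2$. The function $\phi_0(gx)\rho(g)\phi_0(x)^*$ is within
$\e$ of $c_g$, takes values in the unit ball of $M$, and depends on at most
$2|K|$ coordinates. Its energy is therefore at most $8|K|$.
\end{rem}

Peterson and Sinclair \cite{ps} ask whether cocycle superrigidity of the
Bernoulli shift is characterized by the vanishing of the first $\ell^2$-Betti
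number. We do not settle this question, but for cocycles of finite energy this
condition can replace $L^2$-rigidity.

\begin{cor}
Let $\G$ be nonamenable with $\beta_1^{(2)}(\G)=0$. If a cocycle
$c:\G\times X\to\GG$ satisfies $\EE(c_g)<\infty$ for every $g\in\G$, then it
untwists.
\end{cor}

\begin{proof}
In the notation of Section \ref{sec:derivations}, the representation
$\pi_g\xi=w_g\xi\theta(w_g)^*$ on $\HH$ carries $q_s\HH$ onto $q_{gs}\HH$, so
it is a multiple of the left regular representation $\lambda$. The map
$b(g)=1-w_g\theta(w_g)^*$ satisfies $\|b(g)\|^2=\EE(c_g)$ and
$b(gk)=b(g)+\pi_gb(k)$. For nonamenable groups, $\beta_1^{(2)}(\G)=0$ is
equivalent to $H^1(\G,\lambda)=0$ (Corollary 2.4 in \cite{petersonthom}). Hence
the components of $b$ have the form $b_i(g)=\lambda_g\xi_i-\xi_i$ with
$\xi_i\in\ell^2\G$. Nonamenability provides a finite set $K\subset\G$ and a
constant $C$ such that $\|\xi_i\|^2\le C\sum_{k\in K}\|b_i(k)\|^2$ for all $i$.
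Thus $\EE(c_g)\le4\sum_i\|\xi_i\|^2\le4C\sum_{k\in K}\EE(c_k)$ for all $g$, and
Theorem \ref{thm:criterion} applies.
\end{proof}

\end{document}
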